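\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\vt}{\vartheta}

\title{Unbounded polymorphism of dispersal rates in a long river}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a habitat at rest, selection favors slow dispersal, while a current may favor fast dispersal. For a homogeneous river with a lethal downstream end, Lou and Lutscher conjectured that the two effects balance at a unique evolutionarily stable dispersal rate.
\smallskip

\noindent We show that the conjecture fails in every sufficiently long river: no rate is evolutionarily stable, even locally. We also determine what is selected instead. In the limit of rare mutations, the population concentrates on finitely many rates, which together resist every invader. Their number grows faster than the logarithm of the length of the river, and their distribution approaches an explicit law with no parameter.
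\smallskip

\noindent The analysis rests on the effective Hamiltonian of Perthame and Souganidis, which is not monotone here, and on their device of dividing the equation by the dispersal rate before summing over the traits. In a river this device yields a differential identity that connects the two ends of the habitat.
\end{abstract}

\section{Evolution of dispersal in a river}
\label{sec:intro}

\paragraph{Selection under a drift.}
When two populations differ only in their diffusion rates and compete in a heterogeneous habitat that is constant in time, the slower one wins \cite{Hastings,DHMP}. Perthame and Souganidis \cite{PS}, and independently Lam and Lou \cite{LamLou}, allowed a continuum of rates linked by mutations. They proved that, as the mutations vanish, the steady population becomes a Dirac mass at the lowest rate.

A current changes the balance, because slow individuals are washed away. The classical model, due to Speirs and Gurney \cite{SG}, is a homogeneous stream that is closed upstream and ends in a habitat, such as the sea, where the species cannot live. Its version for two competitors is
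\[
\partial_t u_i=d_i\,\partial_{xx}u_i-q\,\partial_xu_i+u_i(r-u_1-u_2),\qquad 0<x<l,\quad i=1,2,
\]
with no flux at $x=0$ and $u_i=0$ at $x=l$. Fast individuals resist the current, but they are also the first to diffuse into the sea. On the basis of a spatially implicit model, Lou and Lutscher \cite{LL} conjectured that there is a unique, intermediate, evolutionarily stable rate. This is the question we settle.

\paragraph{The model.}
We choose units in which $q=r=1$. The dispersal rate becomes $\theta=dr/q^2$, and the only parameter left is the length $L=rl/q$. Throughout, $y=L-x$ is the distance to the mouth.

Given a continuous total density $\rho\ge0$, the effective Hamiltonian $H=H(\theta,\rho)$ is the principal eigenvalue of
\begin{equation}\label{eig}
-\theta\cN''+\cN'=(1-\rho)\cN+H\cN\ \text{ in }(0,L),\qquad \theta\cN'(0)=\cN(0),\quad \cN(L)=0 .
\end{equation}
A rare mutant with rate $\theta$ invades if $H(\theta,\rho)<0$. We call $\theta$ \emph{viable} if $H(\theta,0)<0$. Solving \eqref{eig}, one finds that this means $\theta>1/4$ and
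\begin{equation}\label{Lstar}
L>L^*(\theta):=\frac{1+s^2}{2s}(\pi-\arctan s),\qquad s=\sqrt{4\theta-1}.
\end{equation}
Viable rates exist when $L>L_c:=\min L^*\approx2.30$.

A \emph{community} consists of rates $0<\theta_1<\dots<\theta_N$ and of densities $n_j$, positive on $[0,L)$, such that
\begin{equation}\label{com}
-\theta_jn_j''+n_j'=n_j(1-\rho),\qquad \theta_jn_j'(0)=n_j(0),\quad n_j(L)=0,\qquad \rho=\sum_{j=1}^N n_j .
\end{equation}
Thus $H(\theta_j,\rho)=0$ for all $j$. The community is \emph{uninvadable} if $H(\theta,\rho)\geq0$ for all $\theta>0$.

For $N=1$, problem \eqref{com} has a solution $u_\theta$ exactly when $\theta$ is viable. This solution is unique and depends continuously on $\theta$; see \cite{CC}. A viable rate $\theta$ is \emph{evolutionarily stable} if $H(\nu,u_\theta)\ge0$ for all $\nu>0$, and \emph{locally} so if this holds for $\nu$ near $\theta$. In both cases it is \emph{singular}, that is, $H_\theta(\theta,u_\theta)=0$. Here $H_\theta$ always denotes the derivative in the first variable.

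To include mutations, we fix a compact interval $I\subset(0,\infty)$ with $1/2$ and $L/\pi$ in its interior. We consider positive weak solutions $n_\e\in H^1((0,L)\times I)$ of
\begin{equation}\label{mut}
\begin{cases}
-\theta\,\partial_{xx}n_\e+\partial_xn_\e-\e^2\partial_{\theta\theta}n_\e=n_\e(1-\rho_\e),\qquad \rho_\e=\int_In_\e\,d\theta,\\[1mm]
\theta\,\partial_xn_\e=n_\e\ \text{ at }x=0,\qquad n_\e=0\ \text{ at }x=L,\qquad \partial_\theta n_\e=0\ \text{ on }\partial I .
\end{cases}
\end{equation}

\paragraph{Formal derivation of the results.}
As in \cite{PS}, the ansatz $n_\e\approx e^{U(\theta)/\e}\cN(x,\theta)$ leads to $|U'|^2=H(\theta,\rho)$ and $\max U=0$. One therefore expects that $H\ge0$ and that the population lives on the zeros of $H$. Without drift, $H$ increases with the dispersal rate, and there is one zero. With drift, the question is how many zeros there are.

Consider distances $1\ll y\ll L$, and suppose that the unused resource is $1-\rho=1/y$. In the variable $y$, the equation \eqref{com} reads $\theta n_{yy}+n_y+n/y=0$. It has the positive solution $ye^{-y/\theta}$ for \emph{every} $\theta$, so that all rates are equally fit. Moreover,
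\[
\int_0^\infty \frac{y}{\theta^{2}}\,e^{-y/\theta}\,d\theta=1\qquad\text{for all }y>0 .
\]
A suitable mixture of all the rates thus reproduces $\rho\approx1$. This suggests that a long river selects something close to a continuum of phenotypes.

\paragraph{The mathematical results.}
The first result disproves the conjecture.

\begin{theorem}\label{th:noESS}
There are $c,L_0>0$ such that the following holds for $L\geq L_0$. Singular rates exist, and each of them satisfies
\[
\frac{cL}{\log L}\le\theta\le\frac L\pi,\qquad H_{\theta\theta}(\theta,u_\theta)<0 .
\]
In particular, no dispersal rate is locally evolutionarily stable.
\end{theorem}

The second result shows that rare mutations always select an uninvadable community.

\begin{theorem}\label{th:mut}
Let $L>L_c$. For small $\e$, problem \eqref{mut} has a positive solution. Every sequence of positive solutions with $\e\to0$ has a subsequence along which
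\[
n_\e\to\sum_{j=1}^Nn_j(x)\,\delta(\theta-\theta_j)
\]
weakly in the sense of measures in $\theta$, uniformly in $x$. Here $1\le N<\infty$, and $(\theta_j,n_j)_{j\le N}$ is an uninvadable community.
\end{theorem}

The third result describes all such communities in a long river. For $R>0$, we introduce the following measures on $(0,\infty)$ and $(0,\infty)^2$, extended by zero for $y>L/R$:
\[
h^R=R\,\big(1-\rho(L-Ry)\big)\,dy,\qquad n^R=\sum_jn_j(L-Ry)\,dy\otimes\delta_{\theta_j/R}.
\]

\begin{theorem}\label{th:law}
Let $\zeta\in C_c((0,\infty))$, $\varphi\in C_c((0,\infty)^2)$ and $\delta>0$. There is $C=C(\zeta,\varphi,\delta)$ such that, for every $L\ge L_0$ and every uninvadable community,
\begin{equation}\label{law}
\Big|\int\zeta\,dh^R-\int\zeta(y)\frac{dy}y\Big|+\Big|\int\varphi\,dn^R-\iint\varphi(y,\vt)\,\frac y{\vt^{2}}\,e^{-y/\vt}\,dy\,d\vt\Big|\le\delta
\end{equation}
for all $R\in[1,L]$ outside a set of $dR/R$-measure at most $C\log\log L$. Moreover, the least number $N(L)$ of phenotypes in an uninvadable community satisfies
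\[
N(L)/\log L\to\infty\qquad\text{as }L\to\infty .
\]
\end{theorem}

The interval $[1,L]$ has $dR/R$-measure $\log L$, so \eqref{law} holds at all but a vanishing proportion of the scales.

\paragraph{Biological interpretation.}
The head of the river favors fast individuals and the mouth favors slow ones. A resident that is fast enough to hold the head leaves an underused layer near the mouth. A slower phenotype can settle there, and it leaves a thinner layer for the next one. Theorem~\ref{th:noESS} says that selection is disruptive at every singular rate, which in adaptive dynamics is the mechanism of branching \cite{GKMM}. Theorem~\ref{th:law} describes the resulting evolutionarily stable distribution, in the sense of \cite{JR}. A homogeneous river with one resource can support arbitrarily many species that differ only in their diffusion rates. At distance $y$ from the mouth, the law of $1/\theta$ in the population is approximately exponential with mean $1/y$.

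Most earlier results concern the condition $\theta n'-n=-bn$ at $x=L$, of which ours is the case $b=\infty$. The faster of two competitors wins for $b=1$ \cite{LL} and for $0\leq b<1$ \cite{LZ}. Lou and Zhou \cite{LZ} indicated that an intermediate rate may be selected when $b>3/2$. The closest work is that of Hao, Lam and Lou \cite{HLL21}. They proved that a finite rate is evolutionarily stable for certain $b>3/2$, and they computed a variety of pairwise invasibility plots. To our knowledge, the conjecture for the lethal boundary had remained undecided. Closed heterogeneous rivers are treated in \cite{LLL}, and competition among many species in \cite{CL,HZ}.

For models with mutations, the time dependent version of \cite{PS} is studied in \cite{LLP}. Limits made of one or two Dirac masses were obtained, in the presence of advection, in \cite{HLL19}. We know of no earlier model of this kind in which the number of selected rates was shown to be unbounded.

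Besides the ideas of \cite{PS}, we use logarithmic derivatives of steady states, which are a standard tool for rivers \cite{LL,LZ}. The use of analyticity to exclude a continuum of phenotypes is in the spirit of \cite{GM}. The test function in Lemma~\ref{lm:uninv}(ii) is the radial ground state of the hydrogen atom.

\paragraph{Organization of the paper.}
Section~\ref{sec:rho} contains the estimates that hold for every community. In Section~\ref{sec:H} we study $H$ and draw the first consequences of uninvadability. Theorem~\ref{th:mut} is proved in Section~\ref{sec:mut}. In Section~\ref{sec:long} we deduce Theorems~\ref{th:noESS} and~\ref{th:law} from three lemmas, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:end} treats short rivers and lists some open questions.

\section{Estimates on $\rho$}
\label{sec:rho}

For a community we set
\[
h=1-\rho,\qquad W(x)=\int_0^xh,\qquad J_j=n_j-\theta_jn_j',\qquad z_j=\frac{J_j}{n_j}.
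\]
The flux $J_j$ equals $\int_0^xhn_j$, and $z_j$ solves, with $\theta=\theta_j$, the Riccati equation
\begin{equation}\label{ric}
z'=h+\frac{z(z-1)}\theta,\qquad z(0)=0 .
\end{equation}
Following \cite{PS}, we divide by the dispersal rates before summing, and we put
\[
Q=\sum_j\frac{n_j}{\theta_j},\qquad F=\sum_j\frac{J_j}{\theta_j}.
\]

\begin{lemma}\label{lm:rho}
In every community, $0<h\le1$ on $[0,L]$. The functions $J_j$ and $F$ are nonnegative and increasing, and
\begin{equation}\label{closed}
h'=F-Q,\qquad \Big(F+\frac{h^2}2\Big)'=hF .
\end{equation}
In particular,
\begin{equation}\label{Wlow}
W(L)\ge2\log\frac1{h(0)} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $h\le0$ somewhere. Let $x_1\in[0,L)$ be the first such point, and let $p_j=n_j'(x_1)$. We claim that
\begin{equation}\label{sign}
\sum_jp_je^{s/\theta_j}\ge0\qquad\text{for all }s\ge0 .
\end{equation}
If $x_1=0$, all the $p_j$ are positive. If $x_1>0$, then $\sum p_j=\rho'(x_1)\ge0$, and $z_j>0$ on $(0,x_1]$. Assume that $p_j\le0$ for some $j$, that is, $z_j(x_1)\geq1$. Let $x_0\le x_1$ be the first point where $z_j=1$, and let $k>j$. On $(0,x_0)$ we have $z_j(z_j-1)<0$, so $z_j$ is a strict subsolution of the equation for $z_k$. Hence $z_k(x_0)>1$. Then $z_k$ increases on $[x_0,x_1]$, and $p_k<0$.

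It follows that there is $\theta_*$ with $(1/\theta_j-1/\theta_*)p_j\ge0$ for all $j$. The sum in \eqref{sign} is therefore at least $e^{s/\theta_*}\sum p_j\geq0$.

Solving \eqref{com} for $n_j'$ and summing, we find that $g=\rho-1$ satisfies
\[
g'(x)=\sum_jp_je^{(x-x_1)/\theta_j}+\int_{x_1}^x\Big(\sum_je^{(x-s)/\theta_j}\frac{n_j(s)}{\theta_j}\Big)g(s)\,ds,\qquad g(x_1)\ge0 .
\]
After one integration, this is a Volterra equation with nonnegative data and kernel. Its Neumann series gives $g\ge0$ on $[x_1,L]$, which contradicts $g(L)=-1$. Thus $h>0$, and the $J_j$ and $F$ increase from $0$.

By definition $F=Q-\rho'=Q+h'$, and by \eqref{com} $F'=hQ$. These relations give \eqref{closed}. The function $E=F+h^2/2$ satisfies $E'\le hE$, $E(0)=h(0)^2/2$ and $E(L)\ge1/2$, whence \eqref{Wlow}.
\end{proof}

\section{The effective Hamiltonian}
\label{sec:H}

The substitution $\cN=e^{x/2\theta}\psi$ makes \eqref{eig} self-adjoint. Hence $H(\theta,\rho)$ is the minimum, over $\psi\in H^1(0,L)$ with $\psi(L)=0$ and $\int\psi^2=1$, of
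\begin{equation}\label{form}
\cE_\theta(\psi)=\int_0^L\Big[\theta\Big(\psi'-\frac\psi{2\theta}\Big)^2-h\psi^2\Big]
=\int_0^L\Big[\theta\psi'^2+\frac{\psi^2}{4\theta}-h\psi^2\Big]+\frac{\psi(0)^2}2,
\end{equation}
where $h=1-\rho$.

\begin{lemma}\label{lm:H}
Let $\rho\ge0$ be continuous. Then $H$ is real analytic in $\theta$, $H\ge1/(4\theta)-1$, and, with $\psi$ the minimizer,
\begin{equation}\label{Htheta}
H_\theta=\int_0^L\psi'^2-\frac1{4\theta^2}.
\end{equation}
Moreover, $H_\theta>0$ if $\theta>L/\pi$, while $H_\theta<0$ if $\theta\le1/2$ and $H\le0$. Consequently:
\begin{itemize}
\item[(i)] if $H\geq0$ on $I$, then $H\ge0$ on $(0,\infty)$;
\item[(ii)] singular rates, and the rates of an uninvadable community, lie in $(1/2,L/\pi]$.
\end{itemize}
\end{lemma}

\begin{proof}
Analyticity and \eqref{Htheta} follow from the perturbation theory of a simple eigenvalue, and the lower bound follows from \eqref{form}. Poincar\'e's inequality gives $\int\psi'^2\ge\pi^2/(4L^2)$, which exceeds $1/(4\theta^2)$ if $\theta>L/\pi$. If $H\le0$, then, since $\psi(0)\neq0$, \eqref{form} gives $\int\psi'^2<1/\theta-1/(4\theta^2)$. This is at most $1/(4\theta^2)$ if $\theta\le1/2$.

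Assertion (i) follows from these signs. So does (ii), because $H=H_\theta=0$ at the rates in question.
\end{proof}

We write $\Phi_j=J_j(L)$ for the outflow of the $j$th phenotype. We regard $n_j$ and $J_j$ as functions of $y$ when convenient. Then $\theta_j\partial_yn_j+n_j=J_j$, and $J_j$ decreases from $\Phi_j$. Therefore
\begin{equation}\label{rep}
n_j(y)=\frac1{\theta_j}\int_0^ye^{-(y-s)/\theta_j}J_j(s)\,ds,\qquad
(1-e^{-y/\theta_j})J_j(y)\le n_j(y)\le\frac{\Phi_jy}{\theta_j}.
\end{equation}

\begin{lemma}\label{lm:uninv}
In an uninvadable community, the following holds for all $\theta,R>0$.
\begin{itemize}
\item[(i)] The solution $z_\theta$ of \eqref{ric} exists on $[0,L)$, and
\[
W(x)-\frac x{4\theta}\le z_\theta(x)\le\frac1{1-e^{-y/\theta}},\qquad h'(x)\le\frac1y .
\]
\item[(ii)] The quantity $\cD(\theta):=1-\theta^{-2}\int_0^Lh\,y^2e^{-y/\theta}\,dx$ is nonnegative, and
\[
\int_{R<y<2R}h\,dx\le e,\qquad\int_{y<R}y\,h\,dx\le6R .
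\]
\item[(iii)] $\sum_{R\le\theta_j\le2R}\Phi_j\le50$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $z_\theta=1-\theta\cN'/\cN$, where $\theta\cN''-\cN'+h\cN=0$ and $\theta\cN'(0)=\cN(0)=1$. Since $H(\theta,\rho)\geq0$, Sturm's theorem shows that $\cN>0$ on $[0,L)$. The lower bound comes from $z(z-1)\ge-1/4$.

If $z_\theta(x)>1$, then $z_\theta>1$ on $[x,L)$. There $w=1-1/z_\theta$ satisfies $w'\ge w/\theta$ and $w<1$. Hence $w(x)\le e^{-y/\theta}$, which is the upper bound. It implies $z_j-1\le\theta_j/y$, and so $h'=\sum(z_j-1)n_j/\theta_j\le1/y$.

(ii) For $\psi=ye^{-y/2\theta}$ we have $\psi'-\psi/(2\theta)=-e^{-y/2\theta}$. Thus $\cE_\theta(\psi)\ge0$ gives $\cD(\theta)\ge0$. Taking $\theta=R$ and using $y^2e^{-y/R}\ge R^2/e$ on $[R,2R]$, we obtain the first integral bound. The second follows by summing over dyadic intervals.

(iii) Let $R\le\theta_j\le2R$ and $y=R/12$. By \eqref{rep} and (ii),
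\[
J_j(y)=\Phi_j-\int_0^yhn_j\ge\Phi_j\Big(1-\frac{6y}{\theta_j}\Big)\ge\frac{\Phi_j}2 .
\]
Hence $n_j(y)\ge\frac12(1-e^{-1/24})\Phi_j\geq\Phi_j/50$. We sum over $j$ and use $\rho<1$.
\end{proof}

\section{The rare mutations limit}
\label{sec:mut}

We begin with two facts about the linear problem. Given a continuous $\rho\ge0$, let $(\lambda,\phi)$ be the principal eigenpair of
\[
-\theta\phi_{xx}+\phi_x-\e^2\phi_{\theta\theta}=(h+\lambda)\phi,\qquad\phi>0,\quad\iint\phi=1,
\]
with the boundary conditions of \eqref{mut}. Its weak form is
\[
\iint(\theta\phi_x-\phi)\xi_x+\e^2\phi_\theta\xi_\theta=\iint(h+\lambda)\phi\,\xi\qquad\text{for all $\xi\in H^1$ vanishing at $x=L$.}
\]

The first fact is a form of Picone's inequality. Let $\psi(x)$ and $\chi(\theta)$ be in $H^1$, with $L^2$ norm one and $\psi(L)=0$. We take $\xi=w^2/(\phi+\delta)$ with $w=\psi\chi$. Setting $v=\log(\phi+\delta)$ and $\beta=\phi/(\phi+\delta)$, we see that the integrand on the left is
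\[
(\theta v_x-\beta)(2ww_x-w^2v_x)+\e^2v_\theta(2ww_\theta-w^2v_\theta)\le\theta\Big(w_x-\frac{\beta w}{2\theta}\Big)^2+\e^2w_\theta^2 .
\]
Letting $\delta\to0$, we obtain
\begin{equation}\label{picone}
\lambda\le\int_I\chi^2\,\cE_\theta(\psi)\,d\theta+\e^2\int_I\chi'^2 .
\end{equation}

The second fact concerns the moments $[\varphi](x)=\int_I\varphi(\theta)\phi\,d\theta$. If $\varphi$ is smooth and $\varphi'=0$ on $\partial I$, then
\begin{equation}\label{moments}
[\varphi]-[\theta\varphi]'=\int_0^x\Big((h+\lambda)[\varphi]+\e^2[\varphi'']\Big),\qquad[\theta\varphi](L)=0 .
\end{equation}
For $\varphi=1$, we have $[1](L)=0$ and $[\theta]'(L)\le0$, so that
\begin{equation}\label{mass}
\int_0^L(h+\lambda)[1]\,dx\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mut}]
\emph{Existence.} Let $K$ be the closed convex set of pairs $(\rho,s)\in C([0,L])\times[0,2L]$ with $\rho\geq0$ and $\int\rho\le2L$. We map $(\rho,s)$ to $(s[1],\Pi(s-\lambda))$, where $\Pi$ is the projection onto $[0,2L]$. This map sends $K$ to itself.

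By \eqref{picone} and \eqref{mass}, $\lambda$ is bounded on $K$. The choice $\xi=\phi$ gives $\|\nabla\phi\|_2\le C_\e\|\phi\|_2$. Since $\|\phi\|_1=1$, interpolation bounds $\phi$ in $H^1$, and hence $[1]$ in $H^1(0,L)$. The map therefore has relatively compact range. It is continuous because the principal eigenpair is unique, so Schauder's theorem provides a fixed point.

If $s=0$ there, then $\rho=0$ and $\lambda\ge0$. For small $\e$ this contradicts \eqref{picone}, because $I$ contains viable rates by Lemma~\ref{lm:H}(i). Hence $s>0$ and $\lambda\le0$. Now \eqref{mass} gives $\int\rho^2\le\int\rho$, so $s=\int\rho\le L<2L$. It follows that $\lambda=0$, and $n_\e=s\phi$ solves \eqref{mut}.

\emph{Compactness.} Any positive solution satisfies \eqref{picone}, \eqref{moments} and \eqref{mass} with $\lambda=0$ and with $n_\e$ in place of $\phi$. In particular, $\int\rho_\e^2\le\int\rho_\e\le L$. By \eqref{moments}, each $[\theta\varphi]$ is bounded in $H^1(0,L)$ uniformly in $\e$.

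The functions $\theta\varphi$, with $\varphi$ smooth and $\varphi'=0$ on $\partial I$, are dense in $C(I)$. Choosing one with $\theta\varphi\ge1$, we see that $\rho_\e$ is uniformly bounded. Along a subsequence, $[\varphi]$ then converges uniformly for every $\varphi\in C(I)$. This defines a limit measure $n(x,d\theta)$, whose total mass $\rho(x)$ is continuous.

\emph{The limit.} In \eqref{picone} we let $\e\to0$, and then we let $\chi^2$ tend to a Dirac mass. We get $H(\cdot,\rho)\ge0$ on $I$, and hence on $(0,\infty)$. Since $L>L_c$, this forces $\rho\not\equiv0$.

From \eqref{moments} we obtain
\begin{equation}\label{weak}
\int_0^L\!\!\int_I(\theta\xi_{xx}+\xi_x+h\xi)\,n(x,d\theta)\,dx=0
\end{equation}
for all $\xi\in C(I;C^2([0,L]))$ with $\xi_x(0,\cdot)=\xi(L,\cdot)=0$, first for products and then by density. The adjoint eigenfunction $\xi=e^{-x/\theta}\cN(x,\theta)$ is admissible. It gives $\iint H\xi\,n=0$, so $n$ is carried by the zeros of $H(\cdot,\rho)$ in $I$. By Lemma~\ref{lm:H}, $H$ is analytic and not identically zero, so these zeros are finitely many.

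Taking in \eqref{moments} a function $\varphi$ that isolates one zero, we see that each coefficient $n_j$ solves \eqref{com}. Those that do not vanish identically are positive on $[0,L)$.
\end{proof}

\section{The long river limit}
\label{sec:long}

Theorems~\ref{th:noESS} and~\ref{th:law} follow from three lemmas, whose proofs are postponed. In the rest of the paper, $L$ is large, and $c$ and $C$ are positive absolute constants unless stated otherwise.

\begin{lemma}[Singular rates]\label{lm:sing}
Let $\theta$ be singular, and set $\psi=e^{-x/2\theta}u_\theta$ and $G(x)=\int_0^x\big(\psi^2/(4\theta^2)-\psi'^2\big)$. Then $\theta\ge cL/\log L$, and
\[
S:=\int_0^L\Big(\frac{G^2}{\psi^2}+2G\frac{\psi'}\psi\Big)>0 .
\]
\end{lemma}

\begin{lemma}[The head of the river]\label{lm:head}
In an uninvadable community, $h(0)\le400\log L/\sqrt L$.
\end{lemma}

\begin{lemma}[Rigidity]\label{lm:rigid}
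Consider a sequence of uninvadable communities, in rivers of arbitrary lengths, and a sequence of scales $R$ such that $\int_R^{2R}\cD(\theta)\,d\theta/\theta\to0$. Then, vaguely,
\[
h^R\to\frac{dy}y,\qquad n^R\to\frac y{\vt^{2}}\,e^{-y/\vt}\,dy\,d\vt .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:noESS}]
Since $H(\theta,0)\le1/(4\theta)+\theta\pi^2/L^2-1$, all rates in $[1/2,L]$ are viable. By Lemma~\ref{lm:H}, the continuous function $\theta\mapsto H_\theta(\theta,u_\theta)$ is negative at $1/2$ and positive at $L$. Hence singular rates exist. The bounds on them come from Lemmas~\ref{lm:H} and~\ref{lm:sing}.

Let $\theta$ be singular, so that $G(L)=0$ by \eqref{Htheta}. Since $\psi$ is a ground state with eigenvalue zero, $\cE_\theta(\psi g)=\theta\int\psi^2g'^2$ for all $g\in C^1$. We take $g=1+t\chi$ and expand in $t$. The first order term vanishes, and an integration by parts gives
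\[
\cE_{\theta+t}(\psi g)=t^2\Big[\theta\int\psi^2\chi'^2+2\int(G+\psi\psi')\chi'+\frac1\theta\int\psi'^2\Big]+O(t^3).
\]
The function $G+\psi\psi'$ vanishes at $L$, and its derivative is $\psi^2/(4\theta^2)+\psi\psi''=O(y^2)$. We may therefore choose $\chi\in C^1$ with $\chi'=-(G+\psi\psi')/(\theta\psi^2)$. The bracket is then equal to $-S/\theta<0$. As $H=H_\theta=0$ at $\theta$, it follows that $H_{\theta\theta}(\theta,u_\theta)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
With $\gamma(s)=(1+s)e^{-s}$, we have $\int_1^L\theta^{-3}y^2e^{-y/\theta}d\theta=\gamma(y/L)-\gamma(y)$. We use $1-\gamma(s)\le s$, $\int_0^\infty\gamma=2$ and Lemma~\ref{lm:uninv}(ii) to get
\[
\int_1^L\cD\,\frac{d\theta}\theta=\log L-\int_0^Lh\,\big(\gamma(y/L)-\gamma(y)\big)\,dx\le\log L-W(L)+8 .
\]
By \eqref{Wlow} and Lemma~\ref{lm:head}, $W(L)\ge\log L-2\log\log L-C$. Hence
\begin{equation}\label{deficit}
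\int_1^L\cD\,\frac{d\theta}\theta\le C\log\log L .
\end{equation}
By Lemma~\ref{lm:rigid}, there is $\sigma=\sigma(\zeta,\varphi,\delta)>0$ such that \eqref{law} holds whenever $\int_R^{2R}\cD\,d\theta/\theta\le\sigma$. Since $\cD\ge0$, Fubini's theorem and \eqref{deficit} show that the remaining $R\in[1,L/2]$ form a set of $dR/R$-measure at most $C\sigma^{-1}\log\log L$. The interval $[L/2,L]$ has measure $\log2$. This proves the first assertion.

Now fix $a>1$. Take $\zeta=0$, a nonzero $\varphi\ge0$ supported in $(0,\infty)\times(1,a)$, and $\delta$ small. Then \eqref{law} implies that some $\theta_j$ lies in $(R,aR)$. Each $\theta_j$ can do so only for a set of $R$ of measure $\log a$. Therefore $N\log a\ge\log L-C_a\log\log L$. We conclude by letting $L\to\infty$ and then $a\to1$.
\end{proof}

\section{The proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lm:sing}]
We write $u=u_\theta$ and drop the index $j$. Recall that $1/2<\theta\le L/\pi$ and that $G(0)=G(L)=0$. Since $z'=h>0$ wherever $z=1$, the function $u$ increases up to a point $x_*$ and decreases after it. A direct computation gives
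\[
G'=\theta^{-2}\psi^2z(1-z)=\theta^{-1}e^{-x/\theta}Ju'.
\]
Thus $G\ge0$, with maximum $G_*=G(x_*)$. Since $J=\int_0^xu(1-u)\le L/4$, we also have
\begin{equation}\label{Gprime}
|G'|\le Le^{-x/\theta}|u'| .
\end{equation}

\emph{The position of the maximum.} The function $\theta u'^2/2+u^2/2-u^3/3$ has derivative $u'^2$. At equal heights, the graph of $u$ is therefore steeper after $x_*$ than before. The descent from $u(x_*)$ to the level $u(0)$ takes a length at most $x_*$, and it ends with $|u'|\ge u(0)/\theta$. Since $u$ is concave on $[x_*,L]$, the rest of the descent takes a length at most $\theta$. Hence $L\le2x_*+\theta$, and $x_*\geq L/3$.

\emph{The size of $\theta$.} If $u\le1/4$ on $[0,4]$, then $z'\ge1/4$ there, and $x_*\le4$, which is false. As $u'\le2u$, it follows that $u(0)\ge e^{-8}/4$. Until $z$ first reaches $1/2$, the function $\psi$ increases and $z'\le1$. Therefore
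\begin{equation}\label{Glow}
G_*\ge\frac{u(0)^2}{\theta^2}\int_0^{1/2}s(1-s)\,ds\ge\frac c{L^2}.
\end{equation}
On the other hand, integrating \eqref{Gprime} over $[x_*,L]$ gives $G_*\le Le^{-L/3\theta}$. Hence $\theta\ge cL/\log L$.

\emph{The boundary layers.} Since $\theta\psi''+(h-1/(4\theta))\psi=0$ and $\psi>0$, Sturm's theorem shows that an interval on which $h\geq1/2$ has length at most $a=2\pi\sqrt\theta$. As $u$ is unimodal, $u\ge1/2$ on $[a,L-a]$. There $\theta h''-h'=uh\ge h/2$, and the maximum principle yields
\[
h\le e^{-(x-a)/2\sqrt\theta}+e^{-(y-a)/2\sqrt\theta}.
\]
In particular, $h\le Ce^{-\sqrt\theta/4}$ on $T=[L-\theta,L-\theta/2]$. By \eqref{Gprime}, $G_*-G\le L(u(x_*)-u)\le Lh$. In view of \eqref{Glow}, we get $G\ge G_*/2$ on $T$.

Next, $J\ge\theta|u'|$ on $[x_*,L]$, and $u$ falls from $1/2$ to $0$ within a length $a$. Hence
\[
G_*\ge e^{-L/\theta}\int_{x_*}^Lu'^2\ge\frac{e^{-L/\theta}}{4a}.
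\]
Since $\psi^2\le e^{1-L/\theta}$ on $T$, we obtain
\[
\int_0^L\frac{G^2}{\psi^2}\ge c\,\theta\,G_*^2\,e^{L/\theta}\ge c\,G_*\sqrt\theta .
\]
Finally, $G\le\min(G_*,Lu)$ on $[x_*,L]$ by \eqref{Gprime}. Using \eqref{Glow} again, we find
\[
-2\int_0^LG\frac{\psi'}\psi=\int_0^L\frac G\theta-2\int_0^LG\frac{u'}u
\le\frac{G_*L}\theta+2\int_0^1\min(G_*,Ls)\frac{ds}s\le CG_*\log L .
\]
Thus $S\ge G_*(c\sqrt\theta-C\log L)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:head}]
Let $h_0=h(0)$ and $\ell=\log L$, and suppose that $h_0>400\,\ell/\sqrt L$. We set
\[
X=\frac{9\ell}{h_0},\qquad\eta=\frac{X\ell}L,\qquad g=\frac{h_0}{288}.
\]
Then $X\le L/2$ and $\eta\le9h_0/400^2\le g/48$. All the estimates below are on $[0,X]$.

\emph{Upper bounds.} Lemma~\ref{lm:uninv}(i), with $\theta=L/(2\ell)$, gives
\begin{equation}\label{Wup}
W\le1+\frac2L+\frac{X\ell}{2L}\le1+\eta,\qquad h\le h_0+\frac{2X}L\le2h_0 .
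\end{equation}
We also have
\begin{equation}\label{zup}
z_j\le1+2\eta\qquad\text{for all }j .
\end{equation}
For $\theta_j\le L/(2\ell)$, this follows from Lemma~\ref{lm:uninv}(i). For larger rates, $X/\theta_j\le2\eta$. As long as $z_j\le1+2\eta$, equation \eqref{ric} then gives $z_j\le W+4\eta X/\theta_j\le1+\eta+8\eta^2<1+2\eta$, and \eqref{zup} follows by continuity.

\emph{A lower bound for $Q$.} Since $W\le2$, there is $x_1\le4/h_0$ with $h(x_1)\le h_0/2$. By \eqref{closed}, $F+h^2/2\ge h_0^2/2$. As $F$ increases, $F\ge3h_0^2/8$ on $[x_1,X]$. By \eqref{zup}, $F\le2Q$, and so
\[
Q\ge h_0^2/6\qquad\text{on }[x_1,X].
\]
Call a phenotype slow if $\theta_j\le12/h_0^2$. Since $\rho<1$, the slow phenotypes contribute at least half of $Q$ on $[x_1,X]$.

\emph{The slow phenotypes.} Let $V=1+g-W$. By \eqref{Wup}, $24\eta\le g/2\le V\le3/2$. We claim that
\begin{equation}\label{slow}
1-z_j\ge V/3\qquad\text{for every slow phenotype.}
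\end{equation}
This is clear before the first point $x_0$ where $z_j=1/2$. We have $(W-z_j)'=z_j(1-z_j)/\theta_j$, and $z_j'\le2h_0$ on $[0,x_0]$. Hence
\[
(W-z_j)(x_0)\ge\frac1{2h_0\theta_j}\int_0^{1/2}s(1-s)\,ds=\frac1{24h_0\theta_j}\ge g .
\]
After $x_0$, the function $W-z_j$ does not decrease as long as $z_j\le1$. Thus $1-z_j\ge V>0$ up to $X$, and \eqref{slow} is proved.

\emph{Conclusion.} By \eqref{closed}, \eqref{zup} and \eqref{slow}, we have on $[x_1,X]$
\[
V''=-h'=\sum_j(1-z_j)\frac{n_j}{\theta_j}\ge\frac{QV}6-2\eta Q\ge\frac{QV}{12}\ge\Big(\frac{h_0}9\Big)^2V .
\]
Since $V'(X)=-h(X)<0$, it follows that
\[
\frac32\ge V(x_1)\ge V(X)\cosh\frac{h_0(X-x_1)}9\ge\frac g2\cosh\Big(\ell-\frac49\Big)\ge\frac{gL}8 .
\]
Thus $h_0\le C/L$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rigid}]
We use the rescaled distance, still denoted by $y$, and the rates $\vt_j=\theta_j/R$. The relations \eqref{rep} keep their form. Let $\mu^R=\sum_j\Phi_j\delta_{\vt_j}$. By Lemma~\ref{lm:uninv},
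\begin{equation}\label{dyadic}
h^R([s,2s])\le e,\qquad\mu^R([s,2s])\le50\qquad\text{for all }s>0 .
\end{equation}
We may therefore assume that $h^R\to\alpha$ and $\mu^R\to\mu$ vaguely on $(0,\infty)$, and it suffices to identify the limits.

\emph{The environment.} By \eqref{dyadic},
\[
\cD(R\vt)=1-\vt^{-2}\int y^2e^{-y/\vt}\,dh^R\ \longrightarrow\ 1-\vt^{-2}\int y^2e^{-y/\vt}\,d\alpha .
\]
The limit is nonnegative and continuous in $\vt$. By Fatou's lemma it vanishes on $(1,2)$. The measures $y^2\alpha$ and $y\,dy$ thus have the same Laplace transform on an interval, and hence $\alpha=dy/y$. Since $h^R\le R\,dy$ and $h^R$ is supported in $[0,L/R]$, it follows that $R\to\infty$ and $L/R\to\infty$.

\emph{Rates of order $R$.} The function $m_j=n_j/\Phi_j$ satisfies
\[
\vt_jm_j'+m_j=1-\int_0^ym_j\,dh^R\in[0,1],\qquad0\le m_j\le y/\vt_j .
\]
Suppose that $\vt_j\to\vt\in(0,\infty)$. Then the $m_j$ are locally uniformly Lipschitz. By \eqref{dyadic}, every limit $m$ solves $\vt m'+m=1-\int_0^ym(s)\,ds/s$ with $0\le m\le y/\vt$. Hence
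\[
\vt m''+m'+m/y=0,\qquad m(0)=0,\quad\vt m'(0)=1 .
\]
One solution is $(y/\vt)e^{-y/\vt}$. Reduction of order shows that an independent solution of the equation does not vanish at $0$, so there is no other. It follows that
\begin{equation}\label{profile}
m_j(y)-\frac y{\vt_j}e^{-y/\vt_j}\to0
\end{equation}
uniformly for $y$ and $\vt_j$ in compact subsets of $(0,\infty)$.

\emph{The other rates.} Fix $y>0$ and $K>2/y$. By \eqref{rep} and \eqref{dyadic},
\[
\sum_{\vt_j>K}n_j(y)\le\frac{100y}K .
\]
Let $J=\sum_{\vt_j<1/K}J_j$. At distances at least $1/K$, \eqref{rep} gives $n_j\ge J_j/2$ for these phenotypes. Hence $J(1/K)\le2$ and $dJ\le-\frac12J\,dh^R$, so that
\[
J(y/2)\le2\exp\Big(-\frac12h^R([1/K,y/2])\Big)\longrightarrow2\,(Ky/2)^{-1/2}.
\]
Splitting the integral in \eqref{rep} at $y/2$, we find $n_j(y)\le J_j(y/2)+\Phi_je^{-y/2\vt_j}$. Together with \eqref{dyadic}, this gives
\[
\limsup\sum_{\vt_j<1/K}n_j(y)\le2\,(Ky/2)^{-1/2}+\frac{200}{Ky}.
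\]

\emph{The distribution of the rates.} We combine these two bounds with \eqref{profile} and let $K\to\infty$. For every $y>0$, we obtain
\[
\rho(L-Ry)\to\int\frac y\vt\,e^{-y/\vt}\,d\mu(\vt).
\]
On the other hand, $\rho(L-Ry)\to1$ in $L^1_{\rm loc}$, by \eqref{dyadic} and because $R\to\infty$. Hence $\int\vt^{-1}e^{-y/\vt}d\mu=1/y$ for all $y>0$. The uniqueness of the Laplace transform, in the variable $1/\vt$, gives $\mu=d\vt/\vt$. In view of \eqref{profile}, this is the asserted limit of $n^R$.
\end{proof}

\section{Conclusion and perspectives}
\label{sec:end}

\paragraph{Conclusion.}
In a long river with a lethal mouth, no single dispersal rate is evolutionarily stable, and the number of rates selected by rare mutations is unbounded. The proof compares two bounds on the unused resource $\int(1-\rho)$. Uninvadability bounds it above by $\log L+O(1)$. The identity \eqref{closed} and the estimate at the head of the river bound it below by $\log L-O(\log\log L)$. Near equality forces the explicit law of Theorem~\ref{th:law}.

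\paragraph{Short rivers.}
Some condition on the length is necessary, since an evolutionarily stable rate does exist when $L$ is slightly larger than $L_c$.

Indeed, in the variable $s$ of \eqref{Lstar}, the derivative of $L^*$ is negative for $s\le1$. For $s>1$ it is a positive multiple of $\pi-\arctan s-s/(s^2-1)$, a function whose derivative is positive. Hence $L^*$ has a unique minimum point $\theta_c$, and this minimum is nondegenerate. Since $\partial_LH<0$, we have $H_{\theta\theta}(\theta_c,0)>0$ at $L=L_c$.

Now let $L\downarrow L_c$, and consider uninvadable communities, which exist by Theorem~\ref{th:mut}. Their rates are viable, so they tend to $\theta_c$. The normalized minimizers $\psi_j$ of \eqref{form} satisfy $\int\rho\psi_j^2\le-H(\theta_j,0)\to0$. They are almost minimizers for $\rho=0$, so they converge to the positive ground state at $(\theta_c,L_c)$. As $0\le\rho<1$, it follows that $\rho\to0$ in $L^2$. Then $H(\cdot,\rho)$ is strictly convex in a fixed neighborhood of $\theta_c$, and $N=1$.

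\paragraph{Open questions.}
We have not determined the length at which the monomorphic state is lost, and our $L_0$ is not explicit. We do not know the exact growth of $N(L)$, or whether \eqref{law} holds at every scale $1\ll R\ll L/\log L$. Finally, our results concern steady states. It remains to decide whether the uninvadable community is unique, and whether it attracts the solutions of the time dependent problem.

\end{document}
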